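# Strong parabolic convexity for the heat equation on convex rings, and the initial data for which Borell's theorem holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau and Weinkove proved that the solution of the heat equation on a smooth bounded convex ring, with zero initial data, has locally strongly convex level sets in the variables $(x,t)$. We prove that the level sets are locally strongly convex in the variables $(x,\sqrt t)$. The square root is optimal, no boundary regularity is needed, and among unbounded rings the only exceptions are cylinders and exteriors of cones. We also remove the assumption of zero data. On a bounded ring we give a necessary and sufficient condition on the initial datum for the space-time level sets to be convex, and we show that they are then locally strongly convex unless the solution is stationary.

## 1. Introduction

### 1.1. Setting

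Let $n\ge2$. A *convex pair* $(K,D)$ consists of a closed convex set $K\ne\mathbb R^n$ with nonempty interior and an open convex set $D\supset K$. Neither set need be smooth or bounded, and $D=\mathbb R^n$ is allowed. Put $\Omega=D\setminus K$. Given a measurable $u_0:\Omega\to[0,1]$, let $u$ be the bounded solution of

$$
u_t=\Delta u\ \text{ in }\Omega\times(0,\infty),\qquad u=1\text{ on }K,\qquad u=0\text{ on }\mathbb R^n\setminus D,\qquad u(\cdot,0)=u_0\text{ in }\Omega. \tag{1.1}
$$

We extend $u_0$ by $1$ on $K$ and by $0$ outside $D$. The symbols $\nabla,\nabla^2,\Delta$ refer to the space variables, and $du$ is the space-time differential.

A function is *quasiconcave* if its superlevel sets are convex. For $0\le a<\infty$, call $u$ *$a$-quasiconcave* if it is a quasiconcave function of $(x,\sqrt{t+a})$ on $\{t>0\}$. Call it *$\infty$-quasiconcave* if it is a quasiconcave function of $(x,t)$. The case $a=\infty$ is the usual *space-time quasiconcavity*, and $a=0$ is *parabolic quasiconcavity*.

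A vector $\zeta=(\xi,\tau)\in\mathbb R^n\times\mathbb R$ is *tangent* at $(x,t)$ if $\xi\cdot\nabla u+\tau u_t=0$ there. On tangent vectors define

$$
Q_a(\zeta)=-\Big(\nabla^2u(\xi,\xi)+2\tau\,\xi\cdot\nabla u_t+\tau^2u_{tt}\Big)-\frac{\tau^2u_t}{2(t+a)}, \tag{1.2}
$$

where the last term is absent if $a=\infty$. By the chain rule, where $du\neq0$ the form $Q_a$ is a positive multiple of the second fundamental form of the level set in the coordinates $(x,\sqrt{t+a})$, or $(x,t)$ if $a=\infty$. Thus $a$-quasiconcavity implies $Q_a\ge0$. Local strong convexity in these coordinates means that $Q_a$ is positive definite, written $Q_a>0$.

### 1.2. Previous results

For smooth bounded rings and $u_0=0$, the following is known.

* Borell [B1] proved that $u$ is space-time quasiconcave.
* Ishige and Salani [IS2, IS3] proved that $u$ is parabolically quasiconcave, so $Q_0\ge0$. They also treated more general equations. Parabolic convexity was introduced in [B2].
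* Chen, Ma and Salani [CMS] proved a constant rank theorem for $Q_\infty$. They deduced that $Q_\infty>0$ for $t>T_0$, for some unspecified $T_0\ge0$. They obtained the same conclusion for nonzero data, *assuming* that $u$ is space-time quasiconcave with $u_t>0$.
* Chau and Weinkove [CW1, Theorem 1.1] proved that $Q_\infty>0$ for all $t>0$.

In [CW1, §6], Chau and Weinkove ask whether the superlevel sets are strictly parabolically convex (item 2). They state the expectation that $\sqrt t$ cannot be replaced by $t^{1/p}$ with $p>2$ (item 3). They also ask for a proof of their theorem by local curvature computations (item 5).

Extending Borell's theorem to nonzero data is listed as an open problem in [CW1, §6, item 6] and in [CMS, Chapter 1]. Quasiconcavity of $u_0$ is not sufficient [IS1]. Adding the condition $\Delta u_0\ge0$, considered in [DK], is still not sufficient [CW2]. A further necessary condition of fourth order is recorded in [CMS, Chapter 1].

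### 1.3. New results

Call $(K,D)$ *exceptional* if $K$ contains a line, or if $K$ is a cone (with any vertex) and $D=\mathbb R^n$. A pair with $K$ bounded is never exceptional.

**Theorem A (zero data).** *Let $(K,D)$ be any convex pair and let $u_0=0$ in $\Omega$. Then $u$ is parabolically quasiconcave, $u_t>0$ in $\Omega\times(0,\infty)$, and the following hold.*

1. *If the pair is not exceptional, then $Q_0>0$ everywhere in $\Omega\times(0,\infty)$. That is, every nonzero tangent vector satisfies*
$$
-\Big(\nabla^2u(\xi,\xi)+2\tau\,\xi\cdot\nabla u_t+\tau^2u_{tt}\Big)>\frac{\tau^2u_t}{2t}. \tag{1.3}
$$
2. *If the pair is exceptional, then $Q_0$ is degenerate at every point.*
3. *For every $p>2$ and every $c\in(0,1)$, the set $\{(x,r):r>0,\ u(x,r^p)\ge c\}$ is not convex.*

The theorem of Chau and Weinkove is (1.3) with $0$ on the right, for smooth bounded rings. Part 1 implies that a level set $\{u=c\}$, $0<c<1$, contains no parabolic segment, which answers their item 2. Part 3 is elementary and confirms their item 3.

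Now let $D$ be bounded. Call $u_0$ *regular* if its extension is continuous on $\mathbb R^n$, $u_0\in C^4(\Omega)$, and $0<u_0<1$ in $\Omega$. No derivative bounds or higher compatibility conditions at $\partial\Omega$ are imposed. For $0<a\le\infty$, let $\mathcal A_a$ be the set of regular data satisfying:

* **(A1)** $u_0$ is quasiconcave on $\mathbb R^n$.
* **(A2)** $\Delta u_0\ge0$ in $\Omega$.
* **(A3)** At each point of $\Omega$, whenever $\xi\cdot\nabla u_0+\tau\Delta u_0=0$,
$$
\nabla^2u_0(\xi,\xi)+2\tau\,\xi\cdot\nabla\Delta u_0+\tau^2\Big(\Delta^2u_0+\frac{\Delta u_0}{2a}\Big)\le0 .
$$

**Theorem B (general data).** *Let $(K,D)$ be a convex pair with $D$ bounded, and let $0<a\le\infty$.*

1. *If $u_0$ is regular, then $u$ is $a$-quasiconcave if and only if $u_0\in\mathcal A_a$.*
2. *If $u_0:\Omega\to[0,1]$ is only measurable, then $u$ is space-time quasiconcave if and only if $u_0$ lies in the $L^1(\Omega)$-closure of $\mathcal A_\infty$.*
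3. *If $u$ is $a$-quasiconcave and not stationary, then $Q_a>0$ everywhere in $\Omega\times(0,\infty)$.*

For $a=\infty$, (A3) is the necessary condition noted in [CMS]. The new assertion in part 1 is sufficiency. Part 3 shows that the time $T_0$ of [CMS] is always $0$. Section 6 gives explicit members of $\mathcal A_a$ on every smooth positively curved ring. The theorems of Borell and of Ishige–Salani for the heat equation follow from these examples by taking limits.

The strong convexity statements come from a local theorem. Put

$$
S=x\cdot\nabla+2(t+a)\partial_t\quad(a<\infty),\qquad S=\partial_t\quad(a=\infty),
$$

and let $\mathfrak g_a$ be the real span of the vector fields $\partial_1,\dots,\partial_n,S$. These fields map caloric functions to caloric functions. At each point $X$ with $t>0$, evaluation $Z\mapsto Z(X)$ is an isomorphism $\mathfrak g_a\to\mathbb R^{n+1}$.

**Theorem C (flat directions are symmetries).** *Let $0\le a\le\infty$, let $O\subset\mathbb R^n$ be open and connected, and let $I=(t_-,t_+)\subset(0,\infty)$. Let $u$ be any solution of the heat equation on $O\times I$ with $u_t>0$ and $Q_a\ge0$. Suppose that $Z\in\mathfrak g_a$ is tangent at $X_0=(x_0,t_0)\in O\times I$ and that $Q_a(Z(X_0))=0$. Then*
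$$
Zu\equiv0\quad\text{on }O\times(t_-,t_0].
$$

By (3.1) below, this identifies the null space of $Q_a$ at $(x_0,t_0)$ with the space of $Z\in\mathfrak g_a$ that annihilate $u$ up to time $t_0$. So the rank of $Q_a$ is independent of $x$ and nondecreasing in $t$. For $a=\infty$ this consequence is the constant rank theorem of [CMS]. Theorem C also provides the local proof requested in item 5 of [CW1].

We treat only the heat equation, and do not address the nonlinear extension suggested in item 1 of [CW1].

## 2. Preliminaries

In (1.1) we always assume that $u_0=0$ or that $D$ is bounded. Let $B_t$ be Brownian motion with generator $\Delta$, and let $T$ be its exit time from $\Omega$. Then

$$
u(x,t)=\mathbb E_x\big[u_0(B_{\min(t,T)})\big].
$$

By convexity, each point of $\partial\Omega$ satisfies an exterior cone condition. We use the following standard facts, along with the comparison principle.

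**(P1)** The function $u$ is continuous on $\mathbb R^n\times(0,\infty)$. In $\Omega\times(0,\infty)$ it is smooth and $0<u<1$. If the extended datum is continuous, then $u$ is continuous on $\mathbb R^n\times[0,\infty)$.

**(P2)** Two solutions satisfy $|u-\tilde u|\le(4\pi t)^{-n/2}\|u_0-\tilde u_0\|_{L^1(\Omega)}$. If $D$ is bounded, then $u(\cdot,t)\to u_0$ in $L^1(\Omega)$ as $t\to0$.

**(P3)** If $u_0\in C^4(\Omega)$, the spatial derivatives of $u$ of order at most four are continuous on $\Omega\times[0,\infty)$.

To see (P3), take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near a given point. Near that point, $u-e^{t\Delta}(\chi u_0)$ extends by zero to a caloric, hence smooth, function across $t=0$.

**Lemma 2.1.** *If $K$ contains no line, then $\Omega$ is connected.*

*Proof.* Assume $0\in\operatorname{int}K$, and let $C$ be the recession cone of $K$. The map $x\mapsto x/|x|$ is an open map from $\Omega$ onto $S^{n-1}\setminus C$, and its fibres are intervals. So it suffices to show that $S^{n-1}\setminus C$ is connected.

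This is clear if $C=\{0\}$. Otherwise take a unit vector $e\in C$. Then $-e\notin C$. For any unit vector $\theta\notin C$ we have $\theta-se\notin C$ for all $s\ge0$. Normalizing gives a path from $\theta$ to $-e$. ∎

**Lemma 2.2.**

1. *If $u_0=0$, then $u_t>0$ in $\Omega\times(0,\infty)$.*
2. *If $D$ is bounded and $u_t\ge0$, then either $u$ is stationary or $u_t>0$ in $\Omega\times(0,\infty)$.*
3. *If $u$ is $a$-quasiconcave, then $u_t\ge0$.*

*Proof.* If $u_0=0$, then $u=\mathbb P_x(T\le t,\ B_T\in K)$ is nondecreasing in $t$.

In parts 1 and 2, suppose that $u_t(x_0,t_0)=0$. By the strong maximum principle, $u_t=0$ for $t\le t_0$ on the component of $\Omega$ containing $x_0$. In part 1 this gives $u(x_0,t_0)=0$, contradicting (P1). In part 2, $\Omega$ is connected, so $u(\cdot,t_0)$ is harmonic in $\Omega$, and $u$ is stationary by uniqueness.

For part 3, write $u=U(x,r)$ in the coordinates in which it is quasiconcave. For $z\in K$, $h>0$ and $0<\lambda<1$,
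$$
U((1-\lambda)x+\lambda z,\ r+h)\ge\min\{U(x,r),\,U(z,r+h/\lambda)\}=U(x,r).
$$
Now let $\lambda\to0$. ∎

## 3. Proof of Theorem C

The statement is in the spirit of Hamilton's strong maximum principle for tensors [H]. We construct a smooth scalar function that vanishes exactly where the given field is a null tangent vector, and show that it is a supersolution of a linear equation. The matrix $M$ in Step 3, a multiple of the identity plus a skew matrix, is an infinitesimal version of the conformal variation of Rosay and Rudin [RR].

Write $\mathcal H=\partial_t-\Delta$. Repeated indices are summed from $1$ to $n$.

First, $\nabla u$ does not vanish. If it did, every $(\xi,0)$ would be tangent at that point. Then $Q_a\ge0$ would give $u_t=\Delta u\le0$.

For $v=(v',b)\in\mathbb R^n\times\mathbb R$ put $Z_v=v'\cdot\nabla+bS$, and define
$$
V_X=\{v:Z_vu(X)=0\},\qquad q_X(v)=-(Z_v^2u)(X).
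$$
Let $\gamma=1$ if $a<\infty$ and $\gamma=0$ if $a=\infty$. If $Z_v(X)=(\xi,\tau)$, then
$$
Z_v^2u=\nabla^2u(\xi,\xi)+2\tau\,\xi\cdot\nabla u_t+\tau^2u_{tt}+\gamma b\,(\xi\cdot\nabla u+2\tau u_t).
$$
For finite $a$ we have $b=\tau/(2(t+a))$. Hence, for every $a$,
$$
q_X(v)=Q_a(Z_v(X))\ge0\qquad\text{for }v\in V_X. \tag{3.1}
$$
The commutators are
$$
[\partial_j,Z_v]=\gamma b\,\partial_j,\qquad [Z_v,Z_{\tilde v}]=\gamma(\tilde bZ_v-bZ_{\tilde v}). \tag{3.2}
$$

**Step 1: the auxiliary function.** Write $Z=Z_{v_0}$. Fix a connected open set $O'\Subset O$ and an open interval $I'\Subset I$ with $X_0\in O'\times I'$. Choose $0<\varepsilon\le1$ such that $2n\varepsilon\le u_t$ on $O'\times I'$. Define
$$
P(X)=\min_{v\in V_X}\big\{q_X(v)+\varepsilon|v-v_0|^2\big\}.
$$
This is the minimum of a strictly convex quadratic polynomial on a smoothly varying hyperplane, so $P$ is smooth. Moreover $P\ge0$ and $P(X_0)=0$. If $P(X)=0$, then $v_0\in V_X$, that is, $Zu(X)=0$.

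We will prove that
$$
\mathcal HP\ge-CP\quad\text{on }O'\times I'. \tag{3.3}
$$
Here and below, $C$ denotes constants that are uniform on $O'\times I'$. Given (3.3), the strong maximum principle applied to $e^{Ct}P$ shows that $P=0$ on $(O'\times I')\cap\{t\le t_0\}$. Exhausting $O\times I$ then proves the theorem.

**Step 2: the first-order condition.** Fix $X_1=(x_1,t_1)\in O'\times I'$, and let $v=(v',b)$ be the minimizer at $X_1$. Put
$$
w=Z_vu,\qquad \beta=\varepsilon|v-v_0|.
$$
Then $w$ is caloric, $w(X_1)=0$, and $\beta^2\le P(X_1)$.

For $\tilde v\in V_{X_1}$, (3.2) gives $[Z_v,Z_{\tilde v}]u(X_1)=0$. The first-order condition for the minimum therefore reads
$$
Z_{\tilde v}w(X_1)=\varepsilon\,(v-v_0)\cdot\tilde v .
$$
Consequently $|dw(\zeta)|\le C\beta|\zeta|$ for all tangent vectors $\zeta$ at $X_1$.

At $X_1$, define a number $\sigma$ and a covector $E=(E',E_t)$ by
$$
\sigma=-\frac{\nabla w\cdot\nabla u}{|\nabla u|^2},\qquad E=dw+\sigma\,du .
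$$
The covector $E$ equals $dw$ on tangent vectors. It vanishes on $(\nabla u,0)$, which is uniformly transversal to the tangent hyperplane. Thus
$$
E'\cdot\nabla u=0,\qquad |E|\le C\beta. \tag{3.4}
$$

**Step 3: a competitor at nearby points.** Using the values at $X_1$, define constant matrices
$$
A_{ij}=\frac{u_iE_j-E_iu_j}{|\nabla u|^2},\qquad M_{ij}=\sigma\delta_{ij}+A_{ij}.
$$
Then $A$ is skew and $|A|\le C\beta$. At $X_1$ we have $M_{ij}u_j=\sigma u_i-E_i=-w_i$.

Define functions of $X=(x,t)$ by
$$
l_j=(x-x_1)_iM_{ij},\qquad \psi=-\frac{w+l\cdot\nabla u}{|\nabla u|^2},\qquad y=l+\psi\nabla u .
$$
By construction,
$$
w+y\cdot\nabla u\equiv0, \tag{3.5}
$$
so $v(X):=v+(y(X),0)$ belongs to $V_X$.

At $X_1$ we have $\psi=0$ and $\nabla\psi=0$. Hence, at that point,
$$
y=0,\qquad \partial_iy_j=M_{ij},\qquad \mathcal Hy=(\mathcal H\psi)\nabla u.
$$
Applying $\mathcal H$ to (3.5) gives $\mathcal Hy\cdot\nabla u=2M_{ij}u_{ij}=2\sigma u_t$ at $X_1$. Therefore
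$$
\mathcal Hy=\frac{2\sigma u_t}{|\nabla u|^2}\nabla u,\qquad \mathcal Hy\cdot\nabla w=-2\sigma^2u_t\qquad\text{at }X_1. \tag{3.6}
$$

**Step 4: the differential inequality.** Let $f(X)=q_X(v(X))$. Expand the quadratic form $q_X$, and use (3.2) and then (3.5):
$$
\begin{aligned}
-f&=Z_vw+2y\cdot\nabla w-\gamma b\,y\cdot\nabla u+u_{jk}y_jy_k\\
&=(Z_vw+\gamma b\,w)+2y\cdot\nabla w+u_{jk}y_jy_k .
\end{aligned}
$$
The term in parentheses is caloric. Since $A$ is skew, $M_{ij}w_{ij}=\sigma\Delta w=\sigma w_t$. At $X_1$ we also have $w_t=E_t-\sigma u_t$. So at $X_1$,
$$
\begin{aligned}
\mathcal Hf&=-2\,\mathcal Hy\cdot\nabla w+4M_{ij}w_{ij}+2u_{jk}M_{ij}M_{ik}\\
&=4\sigma^2u_t+4\sigma w_t+2\sigma^2u_t+2u_{jk}A_{ij}A_{ik}\\
&=2\sigma^2u_t+4\sigma E_t+2u_{jk}A_{ij}A_{ik}.
\end{aligned}
$$
At the same point,
$$
\mathcal H\big(\varepsilon|v(X)-v_0|^2\big)=2\varepsilon\,(v-v_0)\cdot(\mathcal Hy,0)-2\varepsilon\,(n\sigma^2+|A|^2).
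$$
Put $g=f+\varepsilon|v(X)-v_0|^2$. By (3.4), (3.6) and the choice of $\varepsilon$,
$$
\mathcal Hg(X_1)\ge u_t\sigma^2-C\beta|\sigma|-C\beta^2\ge-C\beta^2\ge-CP(X_1).
$$
Finally, $g\ge P$, with equality at $X_1$. Hence $\mathcal H(g-P)(X_1)\le0$. This proves (3.3), and with it Theorem C. ∎

## 4. From convexity to strong convexity

**Proposition 4.1.** *Let $u$ solve (1.1) on a non-exceptional pair, and let $0\le a\le\infty$. If $u_t>0$ and $Q_a\ge0$ in $\Omega\times(0,\infty)$, then $Q_a>0$ there.*

*Proof.* Suppose not. By Lemma 2.1 and Theorem C, there are $t_0>0$ and a nonzero $Z\in\mathfrak g_a$ with $Zu=0$ on $\Omega\times(0,t_0]$.

The flow of $Z$ has the form $(x,t)\mapsto(\Phi_s(x),\theta_s(t))$. Since $u_t>0$, the field $Z$ is not a multiple of $\partial_t$. So $(\Phi_s)$ is either a nontrivial group of translations or the group of dilations about some point $z$.

Choose $s_0>0$ such that $\theta_s(t_0/2)\in(0,t_0)$ for $|s|\le s_0$, and let $x\in\Omega$. For such $s$, the value $u(\Phi_s(x),\theta_s(t_0/2))$ is constant as long as $\Phi_s(x)$ stays in $\Omega$. This constant lies in $(0,1)$, whereas $u$ is continuous and equals $0$ or $1$ on $\partial\Omega$. Hence $\Phi_s(x)$ cannot reach $\partial\Omega$.

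Thus $\Phi_s(\Omega)\subset\Omega$ for $|s|\le s_0$. By the group property, $\Phi_s(\Omega)=\Omega$ for all $s$. The complement of $\Omega$ is the disjoint union of the closed sets $K$ and $\mathbb R^n\setminus D$. Since orbits are connected, each of these two sets is invariant.

In the case of translations, $K$ contains a line. In the case of dilations, every nonempty closed invariant set contains $z$. So $K$ is a cone with vertex $z$, and $\mathbb R^n\setminus D$ is empty. In both cases the pair is exceptional, a contradiction. ∎

## 5. Proof of Theorem B

Part 3 follows from Lemma 2.2 and Proposition 4.1. We turn to part 1, so $D$ is bounded and $u_0$ is regular.

Put $\kappa=1/(2a)\ge0$ and
$$
U(x,r)=u\big(x,\ r+\tfrac12\kappa r^2\big),\qquad r\ge0 .
$$
For finite $a$, the substitution $t=r+\kappa r^2/2$ gives $\sqrt{t+a}=\sqrt a\,(1+\kappa r)$. Hence, for every $a\in(0,\infty]$, $u$ is $a$-quasiconcave if and only if $U$ is quasiconcave. The equation becomes
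$$
U_r=(1+\kappa r)\Delta U. \tag{5.1}
$$

### 5.1. Necessity

**Lemma 5.1.** *Assume (A1) and (A2). Then $\nabla u_0\ne0$ in $\Omega$. Moreover, for $x\in\Omega$ and $y\in\mathbb R^n$,*
$$
\nabla u_0(x)\cdot(y-x)\le0\quad\Longrightarrow\quad u_0(y)\le u_0(x). \tag{5.2}
$$

*Proof.* Let $c=u_0(x)$. The open convex set $\{u_0>c\}$ contains $K$ but not $x$. So there is an open half-space $H$ with $x\in\partial H$ and $u_0\le c$ on $\overline H$.

On the convex set $H\cap D\subset\Omega$, the function $u_0$ is subharmonic. It is not identically $c$, since it vanishes on $\partial D$. The strong maximum principle and Hopf's lemma give $\nabla u_0(x)\ne0$. As $x$ maximizes $u_0$ on $\overline H$, this gradient is an outer normal to $H$. That is (5.2). ∎

Suppose that $u$ is $a$-quasiconcave. Continuity gives (A1). Lemma 2.2(3) and (P3) give (A2). By Lemma 5.1, $\nabla u_0\ne0$.

Let $(\xi,\tau)$ satisfy the constraint in (A3) at $x$. For small $t>0$, the vector
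$$
\Big(\xi-\frac{\xi\cdot\nabla u+\tau u_t}{|\nabla u|^2}\nabla u,\ \tau\Big)
$$
is tangent at $(x,t)$, and it tends to $(\xi,\tau)$ as $t\to0$. Passing to the limit in $Q_a\ge0$ by (P3) gives (A3).

### 5.2. Sufficiency: first reductions

Let $u_0\in\mathcal A_a$. By (A2) and comparison, $u\ge u_0$. Comparing $u(\cdot,t+h)$ with $u(\cdot,t)$ then gives $u_t\ge0$. If $u$ is stationary, it is $a$-quasiconcave by (A1). So by Lemma 2.2 we may assume that $u_t>0$ in $\Omega\times(0,\infty)$.

We claim that
$$
\nabla U\ne0\quad\text{on }\Omega\times[0,\infty). \tag{5.3}
$$
For $r=0$ this is Lemma 5.1. For $r>0$ we use the scaling argument of [IS2] and [CW1, §4]. Assume $0\in K$ and let $0<s<1$. By (A1), $u_0(sx)\ge u_0(x)$. Comparison on $D\setminus s^{-1}K$ gives $u(sx,s^2t)\ge u(x,t)$. Differentiating at $s=1$ gives $x\cdot\nabla u\le-2tu_t<0$, which proves (5.3).

We will use the standard necessary conditions at a constrained maximum when the active constraints have linearly independent gradients. There are nonnegative multipliers for which the Lagrangian is stationary. Its Hessian is negative semidefinite on the vectors tangent to all active constraints.

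### 5.3. Initial tangent planes remain supporting planes

The obstacle to a two-point maximum principle with nonzero data is that one of the points may lie on $\{t=0\}$; see the final remark of [CW2]. The next lemma removes this obstacle. It is the only place in the sufficiency proof where (A3) is used.

For $x\in\Omega$, $y\in\mathbb R^n$ and $r\ge0$, set
$$
\Gamma(x,y,r)=\nabla u_0(x)\cdot(y-x)+r\,\Delta u_0(x).
$$

**Lemma 5.2.** *If $\Gamma(x,y,r)\le0$, then $U(y,r)\le u_0(x)$.*

*Proof.* Otherwise, for some $\delta>0$, the function
$$
F(x,y,r)=U(y,r)-u_0(x)-\delta r
$$
has a positive supremum on $\{\Gamma\le0\}$.

*The supremum is attained with $x,y\in\Omega$ and $r>0$.* Take a maximizing sequence $(x_j,y_j,r_j)$ on which $F>0$. Then $y_j\in D$ and $r_j\le1/\delta$, so a subsequence converges to some $(x,y,r)$. By (A2) and (5.2), $u_0(y_j)\le u_0(x_j)$. Hence
$$
u_0(y)\le u_0(x)<U(y,r)\le1 .
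$$
This forces $r>0$. It also forces $y\in D$, so $u_0(y)>0$. Thus $0<u_0(y)\le u_0(x)<1$, and $x,y\in\Omega$.

*First-order conditions.* Below, $u_0$ and its derivatives are evaluated at $x$, and $U$ and its derivatives at $(y,r)$. Write $\xi=y-x$ and $\rho=1+\kappa r$.

The function $\Gamma$ is $C^2$, and $\nabla_y\Gamma=\nabla u_0\ne0$. So there is $m\ge0$ with $dF=m\,d\Gamma$ and $m\Gamma=0$. Since $\nabla_xF=-\nabla u_0\ne0$, we have $m>0$ and $\Gamma=0$. The $r$- and $x$-components give
$$
U_r=\delta+m\Delta u_0,\qquad \nabla_x\Gamma=-\frac1m\nabla u_0 . \tag{5.4}
$$
The second equation says that
$$
\nabla^2u_0\,\xi+r\nabla\Delta u_0=\Big(1-\frac1m\Big)\nabla u_0. \tag{5.5}
$$

*Use of (A3).* Put $J=\xi\cdot\nabla\Delta u_0+r\Delta^2u_0$. Since $\Gamma=0$, (A3) applies to the vector $(\xi,r)$ and gives
$$
\xi\cdot\big(\nabla^2u_0\,\xi+r\nabla\Delta u_0\big)+rJ+\kappa r^2\Delta u_0\le0 .
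$$
Insert (5.5) and $\xi\cdot\nabla u_0=-r\Delta u_0$, and divide by $r$. The result is $J\le(1-1/m-\kappa r)\Delta u_0$. Therefore
$$
\Delta_x\Gamma=J-2\Delta u_0\le-\Big(\rho+\frac1m\Big)\Delta u_0. \tag{5.6}
$$

*Second-order condition.* By (5.4), the vectors $(me_i,e_i,0)$, $1\le i\le n$, lie in $\ker d\Gamma$. Sum the Hessian of $F-m\Gamma$ over these vectors. Since $\Gamma$ is affine in $y$ and $\sum_i\Gamma_{x_iy_i}=\Delta u_0$, we obtain
$$
0\ge\Delta U-3m^2\Delta u_0-m^3\Delta_x\Gamma .
$$
By (5.1), (5.4) and (5.6), the right side is at least
$$
\frac\delta\rho+\Big(\frac m\rho-2m^2+m^3\rho\Big)\Delta u_0=\frac\delta\rho+\frac m\rho(1-m\rho)^2\Delta u_0>0 .
$$
This is a contradiction. ∎

We need the following consequence. For $x,y\in\Omega$ and $r>0$,
$$
U(y,r)\ge u_0(x)\quad\Longrightarrow\quad\Gamma(x,y,r)\ge0. \tag{5.7}
$$
Indeed, if $\Gamma<0$, increasing $r$ slightly would contradict Lemma 5.2, because $U_r>0$.

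### 5.4. Quasiconcavity of $U$

We use a three-point argument of the type introduced by Gabriel and Lewis [G, L]. For parabolic arguments of this kind see [IS2, CW1]. The new ingredient is (5.7).

Write $X_i=(x_i,r_i)$ and $X_0=\lambda_1X_1+\lambda_2X_2$, where $\lambda_1=1-\lambda$ and $\lambda_2=\lambda$. Suppose that $U$ is not quasiconcave. Then, for some $R,\delta>0$, the continuous function
$$
\min\{U(X_1),U(X_2)\}-U(X_0)-\delta r_0
$$
has a positive maximum over $X_1,X_2\in\overline D\times[0,R]$ and $\lambda\in[0,1]$. Fix a maximum point.

*Position of the points.* Positivity implies that $0<\lambda<1$, that $x_1,x_2\in D$, and that $x_0\in\Omega$. By (A1), $r_0>0$.

Suppose that $U(X_1)<U(X_2)$. Then $x_1\in\Omega$. By (5.3) we could move $x_1$ so as to increase $U(X_1)$, while moving $x_2$ so as to keep $X_0$ fixed. This contradicts maximality. By symmetry, $U(X_1)=U(X_2)$.

The common value is less than $1$, since $K$ is convex and $x_0\notin K$. Hence $x_1,x_2\in\Omega$.

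*First-order conditions.* If some $r_i$ equals $0$, we freeze that variable. Our point maximizes $c-U(X_0)-\delta r_0$ subject to $c\le U(X_i)$ and $r_i\le R$, for $i=1,2$. By (5.3), the active constraints have independent gradients. So there are $\mu_1,\mu_2\ge0$ with $\mu_1+\mu_2=1$ such that
$$
\mathcal L=\mu_1U(X_1)+\mu_2U(X_2)-U(X_0)-\delta r_0
$$
is stationary in $x_1,x_2,\lambda$, and $\partial_{r_i}\mathcal L\ge0$ whenever $r_i>0$.

Put
$$
m_i=\mu_i/\lambda_i,\qquad \nu=\nabla U(X_0),\qquad \omega=U_r(X_0)+\delta>0,\qquad \rho_i=1+\kappa r_i .
$$
Then
$$
\lambda_1m_1+\lambda_2m_2=1,\qquad m_i\nabla U(X_i)=\nu,\qquad \nu\cdot(x_2-x_1)+\omega(r_2-r_1)=0. \tag{5.8}
$$
Since $\nu\ne0$, both $m_i$ are positive. We claim that
$$
m_i\rho_i\,\Delta U(X_i)\ge\omega\qquad(i=1,2). \tag{5.9}
$$
If $r_i>0$, this is $\partial_{r_i}\mathcal L\ge0$ combined with (5.1).

Suppose instead that $r_1=0$; the case $r_2=0$ is symmetric. Then $r_2>0$ and $U(X_2)=u_0(x_1)$. By (5.7) and (5.8),
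$$
0\le m_1\Gamma(x_1,x_2,r_2)=\nu\cdot(x_2-x_1)+r_2m_1\Delta u_0(x_1)=r_2\big(m_1\Delta u_0(x_1)-\omega\big).
$$
So (5.9) holds in this case too.

*Second-order condition.* For $1\le j\le n$, consider the variation $\dot x_1=m_1e_j$, $\dot x_2=m_2e_j$, $\dot c=\nu_j$, with the other variables fixed. By (5.8) it is tangent to the constraints, and $\dot x_0=e_j$. Summing the second-order conditions over $j$ gives
$$
\sum_{i=1}^2\lambda_im_i^3\,\Delta U(X_i)\le\Delta U(X_0)=\frac{\omega-\delta}{\rho_0}.
$$
On the other hand, (5.9) and the Cauchy–Schwarz inequality give
$$
\sum_{i=1}^2\lambda_im_i^3\,\Delta U(X_i)\ge\omega\sum_{i=1}^2\frac{\lambda_im_i^2}{\rho_i}\ge\omega\,\frac{(\lambda_1m_1+\lambda_2m_2)^2}{\lambda_1\rho_1+\lambda_2\rho_2}=\frac{\omega}{\rho_0}.
$$
This contradiction proves part 1 of Theorem B.

### 5.5. Measurable data

Suppose that $u_0$ is an $L^1$-limit of elements of $\mathcal A_\infty$. By part 1 and (P2), $u$ is a pointwise limit of space-time quasiconcave functions. So it is space-time quasiconcave.

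Conversely, suppose that $u$ is space-time quasiconcave. For $s>0$ the datum $u(\cdot,s)$ is regular, and its solution $u(x,t+s)$ is space-time quasiconcave. By part 1, $u(\cdot,s)\in\mathcal A_\infty$. These data converge to $u_0$ in $L^1$ as $s\to0$. This proves part 2 and completes the proof of Theorem B. ∎

## 6. Explicit admissible data

Suppose that $K$ and $\overline D$ are compact, with smooth boundaries of positive Gauss curvature. Then there is a regular quasiconcave datum $\varphi\in C^\infty(\overline\Omega)$ such that
$$
\nabla\varphi\ne0\quad\text{and}\quad\nabla^2\varphi<0\qquad\text{on }\overline\Omega. \tag{6.1}
$$

To construct one, let $h_K,h_D$ be the support functions, so that $h_K<h_D$ on $S^{n-1}$. The map
$$
(\theta,c)\mapsto c\nabla h_K(\theta)+(1-c)\nabla h_D(\theta)
$$
is a diffeomorphism from $S^{n-1}\times[0,1]$ onto $\overline\Omega$. Let $\phi$ be the $c$-coordinate of its inverse. Then $\nabla\phi\ne0$, and the level sets of $\phi$ are the positively curved hypersurfaces $\partial(cK+(1-c)\overline D)$.

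Take $\varphi=(1-e^{-\Lambda\phi})/(1-e^{-\Lambda})$. Its Hessian is a positive multiple of $\nabla^2\phi-\Lambda\nabla\phi\otimes\nabla\phi$, which is negative definite for large $\Lambda$.

**Proposition 6.1.** *Let $\varphi\in C^4(\overline\Omega)$ be any regular quasiconcave datum satisfying (6.1). There is $C_\varphi$ such that $\varphi^k\in\mathcal A_a$ whenever $0<a\le\infty$ and $k\ge C_\varphi(1+1/a)$.*

*Proof.* Regularity and (A1) are clear. In this proof, constants $C$ depend only on $\varphi$, and $k\geq1$. Write $u_0=\varphi^k=e^\psi$, with $\psi=k\log\varphi$. Then
$$
g:=\frac{\Delta u_0}{u_0}=\Delta\psi+|\nabla\psi|^2=\frac{k\big((k-1)|\nabla\varphi|^2+\varphi\Delta\varphi\big)}{\varphi^2}.
$$
For large $k$ this gives $0\le g\le Ck^2\varphi^{-2}$. In particular (A2) holds.

Fix $(\xi,\tau)$, and put
$$
L=\xi\cdot\nabla+\tau\Delta,\qquad \ell=\xi\cdot\nabla\psi+\tau g,\qquad \eta=\xi+2\tau\nabla\psi .
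$$
Then $Lu_0=\ell u_0$. Condition (A3) asks that $L^2u_0/u_0+\tau^2g/(2a)\le0$ wherever $\ell=0$. At such a point,
$$
\frac{L^2u_0}{u_0}=\eta\cdot\nabla\ell+\tau\Delta\ell=\nabla^2\psi(\eta,\eta)+2\tau\,\eta\cdot\nabla\Delta\psi+\tau^2\big(\Delta^2\psi+2|\nabla^2\psi|^2\big). \tag{6.2}
$$

Define $N\ge0$ by
$$
N^2=-\nabla^2(\log\varphi)(\eta,\eta)=\frac{(\eta\cdot\nabla\varphi)^2}{\varphi^2}-\frac{\nabla^2\varphi(\eta,\eta)}{\varphi}.
$$
By (6.1), $|\eta\cdot\nabla\varphi|\le\varphi N$ and $|\eta|\le CN$.

The equation $\ell=0$ is equivalent to $\eta\cdot\nabla\psi=\tau(|\nabla\psi|^2-\Delta\psi)$. Since $\Delta\psi\le0$, it follows that
$$
|\tau|\le\frac{|\eta\cdot\nabla\psi|}{|\nabla\psi|^2}\le\frac{C\varphi^2N}{k}.
$$
Differentiating $\psi=k\log\varphi$ gives
$$
|\eta\cdot\nabla\Delta\psi|\le Ck\Big(\frac{|\eta\cdot\nabla\varphi|}{\varphi^3}+\frac{|\eta|}{\varphi^2}\Big)\le\frac{CkN}{\varphi^2},\qquad |\Delta^2\psi|+|\nabla^2\psi|^2\le\frac{Ck^2}{\varphi^4}.
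$$
Inserting these bounds into (6.2), we get
$$
\frac{L^2u_0}{u_0}+\frac{\tau^2g}{2a}\le\Big(-k+C+\frac Ca\Big)N^2 .
$$
This is nonpositive for the stated $k$. ∎

## 7. Proof of Theorem A

Let $u_0=0$. By Lemma 2.2, $u_t>0$.

**Parabolic quasiconcavity.** First let the pair be as in Section 6. This case is known [IS2, IS3, CW1], and it also follows from the results above. Indeed, $\varphi^k\to0$ in $L^1(\Omega)$. So Proposition 6.1, Theorem B and (P2) show that $u$ is $a$-quasiconcave for every $a>0$. Letting $a\to0$ and using continuity, $u$ is $0$-quasiconcave.

For a general pair, choose pairs $(K_j,D_j)$ as in Section 6 with $K_j\subset K$ and $D_j\subset D$. Choose them so that each compact subset of $\operatorname{int}K$ lies in $K_j$ for large $j$, and each compact subset of $D$ lies in $D_j$ for large $j$. This is possible because smooth positively curved convex bodies are dense among convex bodies [S, §3.4]. Let $u_j$ be the corresponding solutions with zero data.

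The value $u_j(x,t)$ is the probability of reaching $K_j$ by time $t$ before leaving $D_j$. Hence $u_j\le u$.

Conversely, consider the event $\{T<t,\ B_T\in K\}$. The set $K$ contains a truncated open cone with vertex $B_T$. By the strong Markov property and the cone criterion, the path almost surely visits $\operatorname{int}K$ at times arbitrarily close to $T$. In particular it does so before time $t$ and before leaving $D$. The path up to such a visit is a compact subset of $D$, so it counts towards $u_j(x,t)$ for all large $j$. By Fatou's lemma and (P1),
$$
\liminf_{j\to\infty}u_j(x,t)\ge\mathbb P_x(T<t,\ B_T\in K)=\lim_{s\uparrow t}u(x,s)=u(x,t).
$$
Thus $u_j\to u$ pointwise, and $u$ is parabolically quasiconcave.

**Part 1.** We now have $Q_0\ge0$ and $u_t>0$. Apply Proposition 4.1 with $a=0$.

**Part 2.** If $K$ contains a line with direction $e$, then both $K$ and $D$ are invariant under translation along $e$. By uniqueness, $Zu\equiv0$ for $Z=e\cdot\nabla$.

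If $K$ is a cone with vertex $z$ and $D=\mathbb R^n$, parabolic scaling gives $Zu\equiv0$ for $Z=(x-z)\cdot\nabla+2t\partial_t$.

In both cases $Z\in\mathfrak g_0$ vanishes nowhere in $\{t>0\}$, and $Z^2u\equiv0$. By (3.1), $Q_0$ is degenerate everywhere.

**Part 3.** Translate so that $0\in\partial K$, and choose a unit vector $e$ with $K\subset\{x\cdot e\le0\}$. To reach $K$, Brownian motion must reach this half-space. Therefore
$$
u(se,t)\le\operatorname{erfc}\Big(\frac{s}{2\sqrt t}\Big)\qquad(s,t>0).
$$
By continuity there is $s>0$ with $u(se,1)\ge c$.

Suppose that $\{u(x,r^p)\ge c\}$ is convex. It contains $(se,1)$, and it contains $(0,r)$ for every $r>0$. Take convex combinations and let $r\to0$. For $0<\lambda<1$ this gives
$$
c\le u(\lambda se,\lambda^p)\le\operatorname{erfc}\big(\tfrac12s\,\lambda^{1-p/2}\big).
$$
If $p>2$, the right side tends to $0$ as $\lambda\to0$, a contradiction. ∎
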